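\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bist{\mathsf{C}}
\newcommand\eps{\varepsilon}
\newcommand\ot{\otimes}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{A short proof of the duality for coupling capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Skalski, Todorov and Turowska attached three parameters $\alpha\leq\beta\leq\gamma$ to a pair of states on unital C*-algebras and a positive contraction in the second dual of the minimal tensor product. They proved that $\alpha=\beta$ on the tensor product itself. We give a proof of their theorem in a few lines, by applying the Hahn-Banach Theorem once, with $\beta$ as the dominating sublinear functional. We then show that the same method, combined with a truncation, gives $\alpha=\beta$ on the whole positive cone of the second dual, which answers a question they left open.
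\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

The Monge-Kantorovich duality computes the largest integral of a function over the couplings of two probability measures by bounding the function above by sums of functions of one variable. Strassen's Theorem \cite{strassen} belongs to this circle of ideas, as do Arveson's Null Set Theorem \cite{a} and its quantitative form due to Haydon and Shulman \cite{hs}. Kellerer \cite{kellerer} established the duality in great generality, and Edwards \cite{edwards} gave a direct Hahn-Banach proof for semicontinuous costs.

In the non-commutative setting, a version of Strassen's Theorem for matrix algebras was derived in \cite{zyyy} from the duality of semidefinite programming; normal states on infinite dimensional type I factors are treated in \cite{fgz, barthe}. Skalski, Todorov and Turowska \cite{stt} considered arbitrary unital C*-algebras $\cl A$ and $\cl B$ with distinguished states. For a positive contraction $T\in(\cl A\ot\cl B)^{**}$, they defined a supremum $\alpha(T)$ over couplings, an infimum $\beta(T)$ over pairs of positive operators, and an infimum $\gamma(T)$ over pairs of projections. Their main result \cite[Theorem 2.6]{stt} states that $\alpha(T)\leq\beta(T)\leq\gamma(T)\leq 1$, and that $\alpha(T)=\beta(T)$ if $T\in\cl A\ot\cl B$.

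The proof in \cite{stt} starts from a min-max formula for the extensions of a state on an operator system, which is close to \cite[Proposition 6.2]{a2}. The formula is applied to $\cl A\ot 1+1\ot\cl B$, and the pairs that it produces are made first hermitian and then, through a spectral argument in a faithful representation, positive. Another route to a duality formula for C*-algebras, through the Fenchel-Rockafellar Theorem, can be found in the appendix of \cite{bl}.

The purpose of this note is to show that these steps can be omitted. The formula defining $\beta$, with its positivity constraints left in place, gives a sublinear functional on all hermitian elements. A linear functional below $\beta$ is automatically positive, its marginals lie below the given states, and adding a product functional turns it into a coupling. Thus the Hahn-Banach Theorem yields an optimal coupling at once.

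Neither ingredient is new in isolation. The use of a sublinear majorant is classical in transport theory (see \cite{kellerer, edwards}). So is the completion by a product, which appears for C*-algebras in \cite[Remark 2.3 (ii)]{stt}, although it plays no part in the proof of the duality there. The simplification comes from combining the two, with $\beta$ itself as the majorant.

Section \ref{s_dual} contains the definitions and the complete proof of the theorem of \cite{stt} (Theorem \ref{th_main}). Section \ref{s_bidual}, which is not needed for that proof, removes the assumption $T\in\cl A\ot\cl B$ (Theorem \ref{th_bidual}). This settles the question in \cite[Remark 2.7]{stt}; the case of abelian algebras and lower semicontinuous $T$ is \cite[Proposition 2.16]{stt}. No result of \cite{stt} is used below.

\smallskip

Our notation follows \cite{stt}. The hermitian part, the positive cone and the set of projections of a C*-algebra $\cl A$ are written $\cl A_h$, $\cl A_+$ and $\cl P(\cl A)$. A bounded functional on $\cl A$ is identified with its weak* continuous extension to the von Neumann algebra $\cl A^{**}$; the extension of a positive functional is positive. A real-linear functional on $\cl A_h$ is identified with its complex-linear extension to $\cl A$. The symbol $\cl A\ot\cl B$ stands for the minimal tensor product, on which the tensor product of two positive functionals is a positive functional.

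\section{Coupling capacities and their duality}\label{s_dual}

Throughout, $\cl A$ and $\cl B$ are unital C*-algebras, $\phi$ is a state on $\cl A$, $\psi$ is a state on $\cl B$, and $\cl M=(\cl A\ot\cl B)^{**}$.

\subsection{Definitions}

The maps $a\mapsto a\ot 1$ and $b\mapsto 1\ot b$ extend to unital weak* continuous *-homomorphisms from $\cl A^{**}$ and $\cl B^{**}$ into $\cl M$, with commuting ranges. The \emph{marginals} of $\sigma\in(\cl A\ot\cl B)^*$ are the functionals
$$\sigma_{\cl A}(a)=\sigma(a\ot 1)\quad\mbox{and}\quad\sigma_{\cl B}(b)=\sigma(1\ot b).$$
By weak* continuity, these formulas remain valid for $a\in\cl A^{**}$ and $b\in\cl B^{**}$. We write $\bist(\phi,\psi)$ for the set of \emph{couplings}, that is, of positive functionals on $\cl A\ot\cl B$ with marginals $\phi$ and $\psi$. Call a pair $(a,b)\in\cl A^{**}_+\times\cl B^{**}_+$ a \emph{cover} of an element $x\in\cl M_h$ if $x\leq a\ot 1+1\ot b$.

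\begin{definition}\label{d_cap}
For $x\in\cl M_h$, set
\begin{align*}
\alpha(x)&=\sup\{\sigma(x):\sigma\in\bist(\phi,\psi)\},\\
\beta(x)&=\inf\{\phi(a)+\psi(b):(a,b)\mbox{ is a cover of }x\}.
\end{align*}
For a positive contraction $T\in\cl M$, set
$$\gamma(T)=\inf\{\phi(p)+\psi(q):p\in\cl P(\cl A^{**}),\ q\in\cl P(\cl B^{**}),\ T\leq(p\ot 1)\vee(1\ot q)\}.$$
\end{definition}

On positive contractions, these are the parameters of \cite[Definition 2.2]{stt}. Since $(\|x\|1,0)$ covers $x$, we have $0\leq\beta(x)\leq\|x\|$. Since covers can be added and multiplied by positive scalars, $\beta$ is sublinear:
$$\beta(x+y)\leq\beta(x)+\beta(y),\qquad\beta(tx)=t\beta(x),\qquad x,y\in\cl M_h,\ t\geq 0.$$

\subsection{The duality theorem}

We use the Hahn-Banach Theorem in its algebraic form \cite[III.6.2]{conway}: a linear functional on a subspace of a real vector space, dominated there by a sublinear functional on the whole space, has a linear extension that is still dominated by it.

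\begin{lemma}\label{l_dom}
If $\sigma$ is a real-linear functional on $(\cl A\ot\cl B)_h$ with $\sigma\leq\beta$, then $\sigma$ is positive, and there exists $\sigma'\in\bist(\phi,\psi)$ such that $\sigma'-\sigma$ is positive.
\end{lemma}

\begin{proof}
If $x\in(\cl A\ot\cl B)_+$ then $(0,0)$ covers $-x$, so $\sigma(-x)\leq 0$. Thus $\sigma$ is positive, and hence bounded. If $a\in\cl A_+$ then $(a,0)$ covers $a\ot 1$, so $\sigma_{\cl A}(a)\leq\phi(a)$. Thus $\phi-\sigma_{\cl A}$ is positive and, by symmetry, so is $\psi-\sigma_{\cl B}$. Both take the value $m=1-\sigma(1)$ at the unit. Write $\psi-\sigma_{\cl B}=m\omega$ with $\omega$ a state (any state, if $m=0$). The positive functional $(\phi-\sigma_{\cl A})\ot\omega$ has marginals $\phi-\sigma_{\cl A}$ and $\psi-\sigma_{\cl B}$, so we may take $\sigma'=\sigma+(\phi-\sigma_{\cl A})\ot\omega$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.6]{stt}}]\label{th_main}
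Every positive contraction $T\in(\cl A\ot\cl B)^{**}$ satisfies
$$\alpha(T)\leq\beta(T)\leq\gamma(T)\leq 1,$$
and every $T\in(\cl A\ot\cl B)_+$ satisfies $\alpha(T)=\beta(T)$.
\end{theorem}

\begin{proof}
Applying a coupling to the inequality $T\leq a\ot 1+1\ot b$ shows that $\alpha(T)\leq\beta(T)$ for all $T\in\cl M_+$. Commuting projections satisfy $P\vee Q=P+Q-PQ\leq P+Q$, so every pair $(p,q)$ in the definition of $\gamma(T)$ is a cover of $T$, and $\beta(T)\leq\gamma(T)$. The pair $(1,0)$ gives $\gamma(T)\leq 1$.

Let $T\in(\cl A\ot\cl B)_+$. As $\beta$ is sublinear and non-negative, it dominates the functional $tT\mapsto t\beta(T)$ on $\bb{R}T$. Extend the latter to a real-linear functional $\sigma\leq\beta$ on $(\cl A\ot\cl B)_h$. With $\sigma'$ as in Lemma \ref{l_dom},
\[\beta(T)=\sigma(T)\leq\sigma'(T)\leq\alpha(T).\qedhere\]
\end{proof}

\begin{remark}
\rm
Let $T\in(\cl A\ot\cl B)_+$.

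{\bf (i)} The coupling $\sigma'$ attains the supremum $\alpha(T)$, so no separate compactness argument is needed for the existence of an optimal coupling.

{\bf (ii)} Define $\beta_0$ on $(\cl A\ot\cl B)_h$ in the same way as $\beta$, but allowing only covers in $\cl A_+\times\cl B_+$. The argument applies verbatim to $\beta_0$ and gives $\beta_0(T)\leq\alpha(T)$. Since $\beta\leq\beta_0$, we also have $\alpha(T)=\beta_0(T)$.
\end{remark}

\section{The case of the second dual}\label{s_bidual}

To treat an arbitrary $T\in\cl M_+$, we need a functional below $\beta$ that is weak* continuous on $\cl M$. Such functionals are supplied by the next lemma. It relies on the Krein-\v{S}mulian Theorem \cite[V.12.1]{conway}: a convex subset of a dual Banach space is weak* closed if its intersection with every closed ball centred at the origin is weak* closed. The idea of combining this theorem with the truncations $t/(1+\eps t)$ is borrowed from Haagerup's work on normal weights \cite{haagerup}.

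\begin{lemma}\label{l_closed}
For every $c>0$, the convex set $K_c=\{x\in\cl M_h:\beta(x)\leq c\}$ is weak* closed.
\end{lemma}

\begin{proof}
Let $r>0$ and let $(x_i)$ be a net in $K_c$, with $\|x_i\|\leq r$, converging to $x$ in the weak* topology. Then $x\in\cl M_h$, and it suffices to show that $\beta(x)\leq c$. Fix $0<\eps<\frac{1}{2r}$, and choose covers $(a_i,b_i)$ of $x_i$ with $\phi(a_i)+\psi(b_i)\leq c+\eps$. Let
$$f(t)=\frac{t}{1+\eps t}=\frac{1}{\eps}\left(1-\frac{1}{1+\eps t}\right),\qquad t>-\frac{1}{\eps}.$$
Inversion reverses the order of positive invertible operators, so $f$ is operator monotone. In addition,
\begin{itemize}
\item[(a)] $t-f(t)=\frac{\eps t^2}{1+\eps t}\leq 2\eps r^2$ if $|t|\leq r$;
\item[(b)] $f(s+t)\leq f(s)+f(t)$ if $s,t\geq 0$;
\item[(c)] $0\leq f(t)\leq\min\{t,1/\eps\}$ if $t\geq 0$.
\end{itemize}
We apply in turn (a), operator monotonicity, and (b) in the abelian C*-algebra generated by $a_i\ot 1$ and $1\ot b_i$, to obtain
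\begin{equation}\label{eq_trunc}
x_i-2\eps r^2 1\leq f(x_i)\leq f(a_i\ot 1+1\ot b_i)\leq f(a_i)\ot 1+1\ot f(b_i).
\end{equation}
By (c), the elements $f(a_i)$ and $f(b_i)$ are positive, have norm at most $1/\eps$, and satisfy $\phi(f(a_i))+\psi(f(b_i))\leq c+\eps$. Along a subnet, they therefore have weak* limits $a\in\cl A^{**}_+$ and $b\in\cl B^{**}_+$, with $\phi(a)+\psi(b)\leq c+\eps$. As $\cl M_+$ is weak* closed, (\ref{eq_trunc}) implies that $(a+2\eps r^2 1,b)$ covers $x$. Hence $\beta(x)\leq c+\eps+2\eps r^2$, and we let $\eps\to 0$.
\end{proof}

\begin{theorem}\label{th_bidual}
The equality $\alpha(T)=\beta(T)$ holds for every $T\in(\cl A\ot\cl B)^{**}_+$.
\end{theorem}

\begin{proof}
We know that $0\leq\alpha(T)\leq\beta(T)$, so it suffices to show that $\alpha(T)>c$ whenever $0<c<\beta(T)$. The set $K_c$ is convex, weak* closed, and contains $0$ but not $T$. By the Hahn-Banach Separation Theorem in the weak* topology, followed by a rescaling, there is a hermitian functional $\sigma\in(\cl A\ot\cl B)^*$ such that
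$$\sigma(x)\leq c<\sigma(T),\qquad x\in K_c.$$
If $x\in\cl M_h$ and $t>\beta(x)$ then $\frac{c}{t}x\in K_c$, and so $\sigma(x)\leq t$. Thus $\sigma\leq\beta$. Let $\sigma'$ be the coupling provided by Lemma \ref{l_dom}. The weak* continuous extension of $\sigma'-\sigma$ to $\cl M$ is positive, and therefore $\alpha(T)\geq\sigma'(T)\geq\sigma(T)>c$.
\end{proof}

\begin{remark}
\rm
In Theorem \ref{th_bidual} the supremum $\alpha(T)$ need not be attained, as a standard example shows. Let $\cl A=\cl B=C[0,1]$, let both states be given by Lebesgue measure, and let $T$ be the characteristic function of $\{(s,t):s<t\}$. For $0<\delta<1$, the coupling carried by the graph of $s\mapsto s+\delta \pmod 1$ takes the value $1-\delta$ at $T$, so $\alpha(T)=1$. However, every coupling $\sigma$ satisfies $\int(t-s)\,d\sigma=0$, which rules out $\sigma(T)=1$.
\end{remark}

\end{document}
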